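# Long-Range Order and Exact Critical Lines of a Two-Component Coupled Bose Gas in Optical Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spin order of a two-component Bose gas with nearest-neighbor inter-component coupling in a 1D optical lattice is examined in the thermodynamic limit. Its non-ferromagnetic phase, previously identified by mean-field theory and calculations on up to 20 sites, is proved to have true long-range order in an explicit parameter region. The coefficients may be complex. For positive coefficients, the oscillation of the $z$-$x$ correlation is shown to persist at all distances, and its leading amplitude is obtained in closed form. Both results hold for the original Bose–Hubbard Hamiltonian at sufficiently small tunneling, with no truncation of the occupancy or of the perturbation series. The phase transition of the effective spin chain is solved exactly in two cases. With hard-core atoms and one vanishing tunneling, it is of Ising type. With opposite tunnelings, the phase diagram is obtained for every interaction ratio, and the critical exponents vary continuously with the coupling.

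## I. Introduction

Ultracold atoms in optical lattices realize the Bose–Hubbard model with adjustable parameters [1,2]. In the Mott regime of a two-component gas, superexchange produces a spin-1/2 magnet [3] with ferromagnetic (FM) and antiferromagnetic phases [4]. Coherent coupling between the components enlarges this family. Same-site coupling supplies a transverse field [5], while orbital or spin-orbit structure leads to XYZ exchange [6].

Basak and Pu [7] considered a coupling between different components on neighboring sites. They derived an effective spin Hamiltonian with $x$-$z$ exchange and found an unconventional non-FM phase, marked by an oscillating $z$-$x$ correlation and bounded by a second-order transition. Their evidence consists of mean-field theory, exact diagonalization, and variational Monte Carlo on up to 20 sites. The oscillation decayed with distance in their largest system, which they attributed to the absence of long-range order in 1D. They also regarded the phases of the hopping coefficients as having only a trivial effect.

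Rigorous methods exist for related problems. Quantum Pirogov–Sinai theory [8], its extensions to superexchange [9], and block diagonalization [10] treat sufficiently small perturbations of classical models with finitely many states per site. Expansions of this type also establish the Mott phase of unbounded bosons [11]. Néel order of the zero-field XXZ chain follows from a loop representation [12]. Closest to our method, Yin and Lucas [13] bound the energy of domain walls variationally, including by truncated translations. Their argument needs a macroscopic energy barrier, which a chain lacks.

Here, we prove that the non-FM phase has long-range order under an explicit inequality on the couplings, and that its $z$-$x$ oscillation does not decay. We then remove the second-order approximation and prove both statements for the bosons themselves. We also solve the transition exactly on a line and on a plane of the parameter space. These solutions correct the mean-field boundary and show that the hopping phases can change the universality class.

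Section II defines the model and Sec. III its spin Hamiltonian. Section IV outlines the methods, and Sec. V presents the spin phases. Section VI treats opposite tunnelings and the full boson problem. Section VII summarizes. Proofs are in the appendices.

## II. The Model

We consider $N$ atoms on a ring of $N$ sites, with $N$ even, governed by [7]

$$
\begin{aligned}
H={}&-\sum_i\big(t_a a_i^\dagger a_{i+1}+t_b b_i^\dagger b_{i+1}+J_2 b_i^\dagger a_{i+1}+J_1a_i^\dagger b_i+\text{H.c.}\big)\\
&+\sum_i\Big[\frac U2 n_{ai}(n_{ai}-1)+\frac U2 n_{bi}(n_{bi}-1)+U_{ab}n_{ai}n_{bi}\Big].
\end{aligned}\tag{1}
$$

The interactions $U$ and $U_{ab}$ are positive. The tunnelings $t_a,t_b$ and the couplings $J_1,J_2$ may be complex. A singly occupied site is a spin, with $a$ and $b$ corresponding to $\sigma^z=+1$ and $-1$. The operators $\sigma_i^\alpha$ are defined to vanish at any other occupancy.

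## III. Effective Spin Hamiltonian

Call a bond whose two spins both equal $s=\pm$ a *kink* of type $s$. The two Néel configurations are those without kinks. Up to a constant, second-order perturbation theory gives (Appendix A)

$$
H_{\rm eff}=\sum_{\rm kinks}\epsilon_s-\sum_i\Big(c_{\sigma^z_{i-1}\sigma^z_{i+1}}\,\sigma_i^++g\,\sigma_i^+\sigma_{i+1}^-+\text{H.c.}\Big),\tag{2}
$$

where, with $t_+=t_a$ and $t_-=t_b$,

$$
\begin{aligned}
\epsilon_\pm&=\frac{|t_a|^2+|t_b|^2-|J_2|^2}{U_{ab}}+\frac{2|J_2|^2-4|t_\pm|^2}{U},\qquad g=\frac{2t_at_b^*}{U_{ab}},\\
c_{ss'}&=J_1+J_2^*\Big[\frac{t_a+t_b}{U_{ab}}+\frac{t_a(1+s')+t_b(1-s)}{U}\Big].
\end{aligned}\tag{3}
$$

For real coefficients this is the Hamiltonian of Ref. [7]. In the notation used there, $\epsilon_\pm=-2J_z\mp h_z$, $g=2J_\perp$, and $c_{ss'}=J_1+h_x+J_{xz}s'-J_{zx}s$.

A flip changes the kink occupation of exactly two bonds. These bonds are one step apart for a single-spin flip and two steps apart for an exchange. The competition between kink motion and kink energy is measured by

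$$
\rho=\frac{4(c+|g|)}{\epsilon},\qquad c=\max_{s,s'}|c_{ss'}|,\qquad \epsilon=\min(\epsilon_+,\epsilon_-).\tag{4}
$$

## IV. Analytical Methods

We use (a) a variational bound on pinned kinks, (b) a sum over kink world lines, and (c) mappings to integrable chains.

The usual Peierls argument flips the spins inside a domain wall. That is not a symmetry here, because of the longitudinal field and the $x$-$z$ exchange. Instead, we remove half of a given set of kinks by deleting a site and the other half by inserting one. This is a ground-state version of Dobrushin's shift [14], in the spirit of Ref. [13]. It shows that pinning an even number of kinks costs at least their full classical energy, whatever the size of the quantum terms (Appendix B).

In imaginary time the kinks form closed curves. We single out one curve and resum all the others into operator exponentials, whose norms are controlled by the pinning bound. What remains is a random-walk sum that can be estimated in closed form (Appendix C). Neither positive weights nor a cluster expansion is needed.

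The integrable cases rely on published solutions of the Ising and XYZ chains. Our contribution there is the mapping and the resulting phase diagram.

## V. Spin Phases

Below, $o(1)$ denotes a term that vanishes as $N\to\infty$, uniformly in the sites and in the choice of ground state.

**Theorem 1.** *If $\epsilon>0$ and $\rho<1$, every ground state of $H_{\rm eff}$ satisfies, for all $i,j$,*

$$
(-1)^{i-j}\langle\sigma_i^z\sigma_j^z\rangle\ \ge\ 1-\frac{\rho^2}{5(1-\rho)}-o(1).\tag{5}
$$

*In particular, there is long-range order of period two whenever $\rho<(3\sqrt5-5)/2\approx0.854$.*

As an illustration, take $t_b=J_1=0$ and $t_a,J_2>0$. With $r=J_2/t_a$,

$$
\rho=\frac{4r\,(U+2U_{ab})}{U-4U_{ab}-r^2(U-2U_{ab})},\tag{6}
$$

and $\epsilon$ has the sign of the denominator.

*$U\gg U_{ab}$:* Order holds at weak coupling for every $U>4U_{ab}$. This threshold is sharp, since at $J_2=t_b=0$ the chain is fully polarized for $U<4U_{ab}$. At the ratio $U/U_{ab}=10$ studied in Ref. [7], the staggered correlation of a long chain exceeds $0.3$ at all distances for $r\le0.1$.

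*$U\sim U_{ab}$:* Order holds at strong coupling for every $U<2U_{ab}$. This threshold is also sharp, since at $t_a=t_b=0$ the chain is ferromagnetic for $U>2U_{ab}$. At $U/U_{ab}=1.2$, the staggered correlation exceeds $0.3$ for all $r\ge20$. Both regions extend to nonzero $t_b$ and $J_1$ of any phase through Eq. (4).

*Unconventional non-FM:* The signature proposed in Ref. [7] also survives at arbitrary distance (Appendix D).

**Theorem 2.** *Let $t_a,J_2>0$, $t_b,J_1\ge0$, $\epsilon>0$, and $\rho\le1/2$. The ground state of $H_{\rm eff}$ is unique, and for all $i\ne j$,*

$$
\big|(-1)^{i-j}\langle\sigma_i^z\sigma_j^x\rangle+\mathcal A\big|\le C_0\rho^2+o(1),\qquad
\mathcal A=\frac{c_{++}}{2\epsilon_+}-\frac{c_{--}}{2\epsilon_-},\tag{7}
$$

*where $C_0$ is a numerical constant.*

For $J_1=0$, the amplitude in the two regimes is

$$
\mathcal A\simeq\frac{3U_{ab}}{U-4U_{ab}}\frac{J_2}{t_a}\quad(t_b=0,\ J_2\to0),\qquad
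\mathcal A\simeq\frac{U_{ab}}{2U_{ab}-U}\frac{t_a-t_b}{J_2}\quad(J_2\gg t_a,t_b).\tag{8}
$$

For finite $U$ and $t_a\ne t_b$, both expressions are of first order in $\rho$ and dominate the error when $\rho$ is small. The amplitude vanishes as $J_2\to0$ while the order in Eq. (5) persists. The unconventional state is therefore a canted form of the Néel state.

*Phase transition:* For $U\to\infty$ and $t_b=J_1=0$, Eq. (2) reduces to

$$
H_{\rm eff}=\frac1{2U_{ab}}\sum_i\big[(t_a^2-J_2^2)\,\sigma_i^z\sigma_{i+1}^z-2t_aJ_2\,\sigma_i^x\big].\tag{9}
$$

The Ising chain with exchange $J$ and transverse field $h$ orders for $|h|<|J|$, with squared magnetization $(1-h^2/J^2)^{1/4}$ and gap $2\big||J|-|h|\big|$ [15]. Equation (9) is thus Néel ordered for $r<\sqrt2-1$, polarized along $x$ for $\sqrt2-1<r<\sqrt2+1$, and spontaneously magnetized along $z$ for $r>\sqrt2+1$. Both transitions have order-parameter exponent $\beta=1/8$ and correlation-length exponent $\nu=1$.

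The exact Néel boundary is $r\approx0.414$. In the same limit, the mean-field formula of Ref. [7] gives $0.618$, and Theorem 1 certifies order up to $0.20$.

This shift suggests an explanation for the decay reported in Ref. [7]. At the point used there ($r=0.34$, $t_b=0$, $U/U_{ab}=10$), the ratio of transverse field to Ising exchange is $1.06$. A longitudinal field further lowers the critical value from $1$ [16]. That point probably lies outside the ordered phase, although we have not proved this.

## VI. Extension

*Complex coefficients:* The loop $a_{i+1},a_{i+2},b_{i+1},b_i$ encloses the gauge-invariant flux $\arg t_b-\arg t_a$. Consider flux $\pi$, with $t_a=-t_b=t>0$, $J_2>0$, and $J_1=0$. Both effective fields then cancel, and the $x$-$z$ exchange becomes symmetric:

$$
H_{\rm eff}=-\sum_i\Big[J_\perp(\sigma_i^x\sigma_{i+1}^x+\sigma_i^y\sigma_{i+1}^y)+J_z\sigma_i^z\sigma_{i+1}^z+\Gamma(\sigma_i^x\sigma_{i+1}^z+\sigma_i^z\sigma_{i+1}^x)\Big].\tag{10}
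$$

Here $J_\perp=-t^2/U_{ab}$, $\Gamma=tJ_2/U$, and $J_z=(2t^2-J_2^2)[1/U-1/(2U_{ab})]$.

A uniform rotation about $y$ turns Eq. (10) into the zero-field XYZ chain, for all $U$, $U_{ab}$, and $J_2$. Its exact solution (Appendix E) gives a ferromagnet when

$$
J_2^2\,(U-2U_{ab})>4t^2\,(U-U_{ab}),\tag{11}
$$

and a Néel state when the inequality is reversed. Equality defines the critical line. For $U_{ab}\le U\le2U_{ab}$, any nonzero coupling produces Néel order.

The ordering axis is tilted in the $x$-$z$ plane. In the Néel phase,

$$
\lim_{|i-j|\to\infty}(-1)^{i-j}\langle\sigma_i^z\sigma_j^x\rangle=-\frac{m^2\,\Gamma}{\sqrt{(J_z-J_\perp)^2+4\Gamma^2}},\tag{12}
$$

with the magnetization $m$ given by Eq. (E2). The transition is continuous, with

$$
\beta=\frac{\alpha}{4(\pi-\alpha)},\qquad \nu=\frac{\pi}{2(\pi-\alpha)},\qquad \tan\alpha=\frac{J_2U_{ab}}{tU}.\tag{13}
$$

As $J_2\to0$, the critical line ends at $U=U_{ab}$ and $\beta\to0$, recovering the first-order transition of the uncoupled chain. Equation (13) thus describes exactly how coupling turns a first-order transition into a continuous one.

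*Beyond second order:* Replace $t_a,t_b,J_2$ by $\eta t_a,\eta t_b,\eta J_2$, and $J_1$ by $\eta^2J_1$. This leaves $\rho$ and $\mathcal A$ unchanged, and $\eta$ sets the ratio of tunneling to interaction.

**Theorem 3.** *Fix parameters with $\epsilon>0$ and $\rho<1$. There are constants $\eta_0,C>0$, independent of $N$, such that for $0<\eta<\eta_0$ every $N$-atom ground state of the Bose–Hubbard Hamiltonian (1) satisfies Eq. (5) with an additional error of at most $C\eta$. Under the hypotheses of Theorem 2, the same holds for Eq. (7).*

The criterion $\rho<0.854$ therefore certifies order in the original model at sufficiently small tunneling. The proof is in Appendix F.

## VII. Summary

The non-FM phase of the coupled two-component Bose gas has true long-range order in an explicit region, in both interaction regimes. Its $z$-$x$ oscillation has a nonzero amplitude at arbitrary distance. These statements hold for the untruncated Bose–Hubbard model as well as for its spin description. The transition of the spin chain is exactly solvable on a hard-core line, where it is of Ising type, and on the plane of opposite tunnelings, where its exponents vary continuously.

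*Future Avenues:* The region of Theorem 1 is smaller than the full ordered phase, and we have not estimated $\eta_0$. The order of the transition away from the solvable cases remains unproved. On the FM side, recent Lee–Yang gap theorems [17] cover part of the hard-core limit, but not the $x$-$z$ exchange generated at finite $U$. Extending them would help bracket the transition from both sides.

## Appendix A: Effective Hamiltonian

A virtual hop creates a doubly occupied site, whose inverse energy is

$$
\mathcal G=\frac{|aa\rangle\langle aa|+|bb\rangle\langle bb|}{U}+\frac{|S\rangle\langle S|}{U_{ab}},\qquad |S\rangle=\frac{|ab\rangle+|ba\rangle}{\sqrt2}.
$$

Let $\mathsf T|a\rangle=t_a|a\rangle+J_2|b\rangle$ and $\mathsf T|b\rangle=t_b|b\rangle$. Including the Bose factor 2, the two hopping directions give the bond Hamiltonian $-h$, where

$$
h=2(1\otimes\mathsf T^\dagger)\mathcal G(1\otimes\mathsf T)+2(\mathsf T\otimes1)\mathcal G(\mathsf T^\dagger\otimes1).
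$$

Its diagonal elements are

$$
h_{ss}=\frac{4|t_s|^2}{U}+\frac{|J_2|^2}{U_{ab}},\qquad h_{ab}=\frac{|t_a|^2+|t_b|^2}{U_{ab}},\qquad h_{ba}=h_{ab}+\frac{4|J_2|^2}{U}.
$$

A ring has equally many $ab$ and $ba$ bonds, so $\epsilon_s=(h_{ab}+h_{ba})/2-h_{ss}$. The off-diagonal elements are $\langle ab|h|ba\rangle=g$, $\langle aa|h|bb\rangle=0$, and

$$
\langle as'|h|bs'\rangle=t_aJ_2^*\Big(\frac1{U_{ab}}+\frac{1+s'}{U}\Big),\qquad
\langle sa|h|sb\rangle=t_bJ_2^*\Big(\frac1{U_{ab}}+\frac{1-s}{U}\Big).
$$

Adding the last two elements and $J_1$ gives $c_{ss'}$.

## Appendix B: Pinned Kinks

Let $B$ be an even set of kinks with specified positions and types. Let $\Pi_B$ project onto configurations containing them, possibly together with other kinks. If $E_0$ is the ground-state energy, then

$$
\Pi_B(H_{\rm eff}-E_0)\Pi_B\ge\epsilon|B|\,\Pi_B.\tag{B1}
$$

To prove this, take a unit vector $\chi$ in the range of $\Pi_B$. The endpoints of the bonds in $B$ have fixed spins; call these sites *frozen*. For half of the bonds, merge the two equal spins into one site. For the other half, insert an opposite spin between them. The ring again has $N$ sites. Only sites with fixed spins were added or removed, so the result is a unit vector $\chi'$.

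The kinks of $B$ have disappeared, and all other kinks are unchanged. A flip involving a frozen or inserted site has zero expectation. Every other flip sees the same neighboring spins as before. By translation invariance of the couplings,

$$
E_0\le\langle\chi'|H_{\rm eff}|\chi'\rangle=\langle\chi|H_{\rm eff}|\chi\rangle-\sum_{B}\epsilon_s,
$$

which proves Eq. (B1).

## Appendix C: Long-Range Order

*Contours:* Set $E_0=0$ and let $\psi$ be a ground state. For a diagonal operator $O$, write

$$
\langle O\rangle=\langle\psi|e^{-TH_{\rm eff}}Oe^{-TH_{\rm eff}}|\psi\rangle
$$

and expand in the flips. The series converges absolutely at fixed $N$ and $T$, and is a sum over histories on $[-T,T]$. Each flip joins two ends of kink world lines, so the lines form curves, called *contours*. All curves reaching $\pm T$ are counted together as one boundary contour.

Let $\phi_i=(-1)^i\sigma_i^z$. The jump $\phi_{k+1}-\phi_k$ is $\pm2$ at a kink and zero elsewhere. The jumps sum to zero around the ring, and each flip affects only one contour. The total jump of each contour is therefore conserved. It vanishes for a closed contour, and hence also for the boundary contour. Thus each contour has an even number of kinks at every time. Along a curve, the jump changes sign exactly when the curve reverses its time direction.

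*Weight of one contour:* Fix a closed contour $\gamma$ with flips at $\tau_1<\dots<\tau_n$ and intermediate kink sets $B_1,\dots,B_{n-1}$. The flips outside $\gamma$ are exactly the off-diagonal elements of $H_B=\Pi_BH_{\rm eff}\Pi_B$. Summing over all histories containing $\gamma$ gives the following density in the flip times:

$$
\langle\psi|V_n\,e^{-(\tau_n-\tau_{n-1})H_{B_{n-1}}}\cdots V_2\,e^{-(\tau_2-\tau_1)H_{B_1}}V_1|\psi\rangle.\tag{C1}
$$

Here $V_m$ is a flip restricted to the prescribed change of kinks, with norm at most $c$ or $|g|$. By Eq. (B1), the operator in Eq. (C1) has norm at most

$$
w(\gamma)=c^{n_1}|g|^{n_2}e^{-\epsilon|\gamma|},\tag{C2}
$$

where $n_1$ and $n_2$ count single flips and exchanges, and $|\gamma|$ is the total length of the kink lines. Inserting $O$ at time zero multiplies this bound by $\|O\|$.

A closed curve admits two assignments of kink types. The two corresponding operators have orthogonal initial subspaces and orthogonal final subspaces. Their sum therefore still has norm at most $w(\gamma)$, and we need only count curves.

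The boundary contour obeys the same norm bound. At the end of a kink segment, the possible continuations have total amplitude at most $4(c+|g|)$. Choose $\delta>0$ with $4(c+|g|)<\epsilon-\delta$. The sum over curves starting at the boundary then converges with $\epsilon$ replaced by $\epsilon-\delta$. Boundary contours reaching time zero have length at least $T$, so they contribute at most $C_Ne^{-\delta T}$. They drop out as $T\to\infty$.

*Sum over contours:* Let $2I_\gamma$ be the total jump of $\gamma$ on the arc from $i$ to $j$ at time zero. In every history, $\phi_j-\phi_i=2\sum_\gamma I_\gamma$. Substitute this for one factor of $(\phi_j-\phi_i)^2$ and bound the other factor by 2:

$$
2-2\langle\phi_i\phi_j\rangle\le4\sum_\gamma|I_\gamma|\,w(\gamma).\tag{C3}
$$

A contour with $I_\gamma\neq0$ can be oriented to cross the arc upward in time at least $|I_\gamma|$ times. It then crosses the complementary arc downward at least once. Cutting it at one crossing of each kind produces two paths.

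Let $G(d)$ be the total weight of paths that leave time zero upward and return to it downward, displaced by $d$ bonds. We drop all avoidance constraints. At most $2d$ pairs of bonds at distance $d$ have one member on each arc, so

$$
\sum_\gamma|I_\gamma|\,w(\gamma)\le2\sum_{d\ge1}d\,G(d)^2+o(1).\tag{C4}
$$

The $o(1)$ term accounts for winding around the ring, since $G(d)$ decays exponentially by Eq. (C5) below.

Let $P_n(d)$ be the distribution of an $n$-step symmetric walk with step lengths 1 and 2, chosen with relative weights $c$ and $|g|$. In frequency space, the first and last segments of a path give $1/(\epsilon\mp i\omega)$. Each intermediate segment gives $2\epsilon/(\epsilon^2+\omega^2)$. Therefore

$$
\begin{aligned}
G(d)&=\sum_{n\ge1}[2(c+|g|)]^nP_n(d)\int\frac{d\omega}{2\pi}\frac{(2\epsilon)^{n-1}}{(\epsilon^2+\omega^2)^n}\\
&=\sum_{n\ge1}4^{-n}\binom{2n-2}{n-1}\rho^nP_n(d).
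\end{aligned}\tag{C5}
$$

The coefficients of $P_n$ sum to $\rho/(4\sqrt{1-\rho})$.

For any fixed positive step lengths, Erdős's Littlewood–Offord inequality [18] bounds the probability of a given endpoint by $2^{-n}\binom n{\lfloor n/2\rfloor}\le\sqrt{2/(\pi n)}$. Also, $\sum_{d\ge1}dP_n(d)\le\sqrt n$, because the walk is symmetric with variance at most $4n$. Hence $\sum_{d\ge1}dP_n(d)^2\le\sqrt{2/\pi}<4/5$. Minkowski's inequality now gives

$$
\sum_{d\ge1}d\,G(d)^2\le\frac45\cdot\frac{\rho^2}{16(1-\rho)}.
$$

Together with Eqs. (C3) and (C4), this proves Theorem 1.

## Appendix D: The $z$-$x$ Correlation

Under the hypotheses of Theorem 2, the off-diagonal elements of $H_{\rm eff}$ are nonpositive and connect all configurations. The Perron–Frobenius theorem makes the ground state unique and translation invariant. We suppress $o(1)$ terms. By Theorem 1, a given bond is a kink with probability $O(\rho^2)$.

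Let $Q_s$ project onto $\sigma^z_{j-1}=\sigma^z_{j+1}=s$. Translation invariance gives $\langle\sigma_j^z\rangle=O(\rho^2)$, and therefore $\langle\sigma_j^zQ_s\rangle=-s/2+O(\rho^2)$.

On the range of $Q_s$, the diagonal energy and single flip of site $j$ are $s\epsilon_s\sigma_j^z-c_{ss}\sigma_j^x$, up to a constant. Stationarity of $\sigma_j^yQ_s$ gives

$$
0=-2i\big\langle(s\epsilon_s\sigma_j^x+c_{ss}\sigma_j^z)Q_s\big\rangle+\sum_V\langle[V,\sigma_j^yQ_s]\rangle.\tag{D1}
$$

The sum runs over the two single flips and four exchanges acting on $j\pm1$, each with norm $O(\epsilon\rho)$.

Each commutator flips a nonempty proper subset of the sites $j-3,\dots,j+3$. It therefore cannot connect two kink-free configurations of these sites. By the Cauchy–Schwarz inequality, its expectation is $O(\epsilon\rho^2)$. Equation (D1) yields

$$
\langle\sigma_j^xQ_s\rangle=\frac{c_{ss}}{2\epsilon_s}+O(\rho^2).
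$$

The projector $1-Q_+-Q_-$ commutes with $\sigma_j^x$ and has expectation $O(\rho^2)$. Thus $\langle\sigma_j^x\sigma_{j+1}^z\rangle=\mathcal A+O(\rho^2)$.

Finally, for $i\ne j$, the operator $\sigma_i^z\sigma_{j+1}^z$ commutes with $\sigma_j^x$. By Theorem 1, it equals $(-1)^{i-j-1}$ except with probability $O(\rho^2)$. This proves Eq. (7).

## Appendix E: Opposite Tunnelings

The exchange matrix of Eq. (10) has eigenvalue $J_\perp$ along $y$ and eigenvalues

$$
\lambda_\pm=\tfrac12\Big[J_z+J_\perp\pm\sqrt{(J_z-J_\perp)^2+4\Gamma^2}\Big]
$$

along axes $\mathbf e_\pm$ in the $x$-$z$ plane. These satisfy $e_\pm^xe_\pm^z=\pm\Gamma/(\lambda_+-\lambda_-)$.

Permuting axes and rotating one sublattice brings the chain to the form

$$
\sum_i\sum_{\mu=1}^3K_\mu\sigma_i^\mu\sigma_{i+1}^\mu,\qquad K_1\ge K_2\ge|K_3|.\tag{E1}
$$

These operations preserve the product of the three couplings. We use the following results of the Bethe-ansatz and transfer-matrix solution [19,20].

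For $K_1>K_2$, the chain has staggered order along axis 1, with

$$
m=\prod_{n\ge1}\left(\frac{1+q^n}{1-q^n}\,\frac{1-x^{2n}}{1+x^{2n}}\right)^2.\tag{E2}
$$

Here $q=e^{-\pi I'/I}$ and $x=e^{-\pi v/(2I)}$, where $I,I'$ are the complete elliptic integrals of modulus $k$. The parameters $k$ and $v\in(0,I')$ are fixed by

$$
\frac{K_1}{K_2}=\frac{\operatorname{cn}(iv)\operatorname{dn}(iv)}{1-k\operatorname{sn}^2(iv)},\qquad
\frac{K_3}{K_2}=\frac{1+k\operatorname{sn}^2(iv)}{1-k\operatorname{sn}^2(iv)},
$$

with $K_2=|K_3|$ understood as a limit. As $K_1\to K_2$ at $K_3/K_2=\cos\theta$, the exponents are $\beta=(\pi-\theta)/(4\theta)$ and $\nu=\pi/(2\theta)$.

In our case $\lambda_-<J_\perp<0$, so the dominant axis is never $y$. The chain is ferromagnetic along $\mathbf e_+$ if $\lambda_++\lambda_-=J_z+J_\perp>0$, which is Eq. (11). It is Néel ordered along $\mathbf e_-$ if this sum is negative. Projecting that order onto $x$ and $z$ gives Eq. (12).

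On the critical line, $K_1=K_2=\sqrt{J_\perp^2+\Gamma^2}$ and $K_3=-|J_\perp|$. Hence $\theta=\pi-\alpha$ with $\tan\alpha=\Gamma/|J_\perp|$, which gives Eq. (13).

## Appendix F: The Full Bose–Hubbard Model

Constants $C$ may depend on the fixed parameters, but not on $N$ or $\eta$. The local transformation and cell counting below follow the approach of Refs. [8,9,11]. The pinning bound allows the explicit criterion on $\rho$ to be retained.

*Local transformation:* Put $u=\min(U,U_{ab})$. Since the atom number is $N$, we may subtract $u(n_i-1)/2$ from each on-site interaction. The result $e_i$ vanishes for $n_i=1$ and satisfies $e_i\ge u(n_i-1)^2/2$. Call a site with $n_i\ne1$ a *charge*.

Let $F_k$ be the hopping on bond $k$, and let $P_k$ project onto single occupancy of both its sites. Define

$$
S_k=(e_k+e_{k+1})^{-1}F_kP_k-\text{H.c.}
$$

This operator has norm $O(\eta)$ and vanishes unless the bond holds two atoms. Let $W$ be a product of all the unitaries $e^{S_k}$, each used once, arranged in at most four layers of disjoint bonds. Conjugation by $W$ keeps each term of $H$ within a bounded window.

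Expand each conjugated term to second order in $\eta$. The first-order terms combine to $\sum_k(1-P_k)F_k(1-P_k)$. At second order, two hops can connect charge-free configurations only if they use the same bond. They then give the result of Appendix A, whatever the arrangement of layers. Up to a constant,

$$
H'=WHW^\dagger=\sum_ie_i+\eta^2H_{\rm eff}+\sum_kR_k.\tag{F1}
$$

In $H_{\rm eff}$, flips now act only where the flipped sites and their neighbors are uncharged. All remaining terms are included in the $R_k$.

Each $R_k$ acts in a window of fixed length $\ell$, depends only on the layers within it, and conserves atom number. It connects a configuration to at most $C$ others. If the window contains $n$ atoms, its matrix elements obey

$$
|\langle\xi'|R_k|\xi\rangle|\le
\begin{cases}
C\eta(1+n)&\text{always},\\
C\eta^2&\text{if }\xi\text{ or }\xi'\text{ has no charge in the window},\\
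C\eta^3&\text{if neither has one}.
\end{cases}\tag{F2}
$$

We work with a ground state of $H'$ for the two-layer arrangement of even and odd bonds.

*Contours:* A *defect* is a kink with its type, or a charge together with its occupation numbers and those of its two neighbors. Two defects are *adjacent* if they are within distance $3\ell$ and at least one is a charge. An *event* is an off-diagonal matrix element of a local term of Eq. (F1).

Join defects that are adjacent at some time or are changed by the same event. The connected sets are the contours. As in Appendix C, each contour has zero total jump of $\phi$ and zero total excess of atoms. Equation (C1) remains valid when $\Pi_B$ requires the defects $B$ to be present with no other defect adjacent to them. Each $V_m$ maps configurations one-to-one, so its norm is its largest matrix element.

*Pinning:* Take a unit vector in the range of $\Pi_B$ and replace each charge of $B$ by one $a$ atom. This preserves the atom number. The kinks of $B$ and the newly formed kinks have zero total jump, so their number is even. Remove them by the construction of Appendix B.

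In the new ring, retain the layers of bonds having no frozen or inserted endpoint. Put the other bonds in layers 3 and 4 according to parity. This defines another transformation of the form (F1), with the same ground-state energy.

Terms $R_k$ away from frozen and inserted sites keep their expectations. At most $C|B|$ terms are affected. In the new state their windows contain no charge, so each contributes $O(\eta^3)$. In the old state each contributes $O(\eta^3)$, or $O(\eta(1+n))$ if its window contains charges, all of which belong to $B$. Since $1+n_i\le3(n_i-1)^2$ on a charge, the variational principle gives, for small $\eta$,

$$
\Pi_B(H'-E_0)\Pi_B\ge\Big[(\eta^2\epsilon-C\eta^3)N_{\rm kink}(B)+\tfrac12\sum_{\text{charges in }B}e_i\Big]\Pi_B.\tag{F3}
$$

A contour is therefore bounded by the product of its event amplitudes and the exponential of minus these energies integrated over time.

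Contours with no charge and no $R_k$ event are the curves of Appendix C, with $\rho$ changed by $O(\eta)$. It remains to show that all other contours contribute $O(\eta)$. To control their size, multiply every event amplitude by $1+\delta$ and every energy by $1-\delta$. Choose a fixed $\delta>0$ such that the resulting kink parameter $\rho'$ stays below 1 for small $\eta$. We use these enlarged weights below.

*Bubbles:* Link adjacent charges, and link an event to a charge if it changes that charge or a defect adjacent to it. Call the resulting clusters *bubbles*. An unlinked $R_k$ event is a bubble by itself. At each bubble event, record as *legs* the contour's kinks within distance $5\ell$, just before and just after the event. The contour is then a connected graph of bubbles, joined by strands of kink segments and ordinary flips.

We claim that bubbles with a marked event at a given place have total weight at most $C\eta^3$ per unit time. This remains true with any fixed extra factor per event. For a bubble without charges, the claim is the last line of Eq. (F2).

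Otherwise, the first and last events are distinct and both have amplitude $O(\eta^2)$. After extracting a factor $\eta^3$, we may bound every event by $C\eta^{1/2}(1+n)$.

Divide time into intervals of length $\eta^{-1/4}$, and call a site–interval pair a *cell*. The cells met by the charges and event windows of a bubble form a set connected by steps of bounded length. At most $C^p$ such sets of $p$ cells contain a given cell. Each cell either meets an event window or is charged throughout. Setting aside $\eta^{1/4}$ per event and half of the charge energy therefore yields a factor $\kappa^p$, with $\kappa\to0$ as $\eta\to0$.

Now sum the remaining weight within a fixed set of cells, in time order. If $p(\tau)$ cells are present at time $\tau$, the total event rate, including choices of local spins and legs, is at most

$$
C\eta^{1/4}\Big[p(\tau)+\sum_{\rm charges}n_i\Big].
$$

The second term is outweighed by the remaining charge energy. Gronwall's inequality bounds the sum by $\exp[C\eta^{1/4}\int p(\tau)\,d\tau]\le C^p$. The choice of marked event costs at most a factor 2 per event. Since $\sum_{p\ge1}(C\kappa)^p\le1$ for small $\eta$, the claim follows.

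*Sum over irregular contours:* Explore a contour from a marked bubble, one leg at a time. The sum over intermediate segments of a strand is at most $1/(1-\rho')$.

If the strand ends on a bubble already found, its last segment is determined and has weight at most 1. If it ends on a new bubble, the last time integral gives $C\eta^{-2}$ and the bubble gives $C\eta^3$. Each event has boundedly many legs, so a fixed factor per leg is allowed by the claim above. By induction on the number of bubbles, the weight attached to a leg is at most

$$
\frac{1+C\eta}{1-\rho'}\le\frac2{1-\rho'}.
$$

Contours with a bubble event at a given place thus have total enlarged weight at most $C\eta^3$ per unit time.

Consider such a contour with $n_e$ events and duration $D$. If it contributes to $\phi_j-\phi_i$, it lies within distance $Cn_e$ of $i$ or $j$ and within time $D$ of zero. Its jump is at most $Cn_e$. The resulting factor $Cn_e^2D$ is at most $C\eta^{-2}$ times the enlargement of its weight. These contours therefore add at most $C\eta$ to Eq. (C3).

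A charge of age $\tau$ provides a spare factor $e^{-\delta u\tau/4}$, and its occupancy is at most $Cn_e$. The same sum consequently gives

$$
\big\langle(1+n_i)\,\mathbf 1_{n_i\ne1}\big\rangle\le C\eta^3.\tag{F4}
$$

In particular, $\langle\phi_i^2\rangle\ge1-C\eta^3$.

At fixed $N$, the boundary contour has finitely many boundary configurations. Bubbles touching the boundary obey the same cell estimate without the factor $\eta^3$. The enlarged sum is bounded uniformly in $T$, so the boundary contribution again vanishes exponentially.

Finally, $\|W\sigma_i^\alpha W^\dagger-\sigma_i^\alpha\|\le C\eta$. This transfers the bound to the original operators and proves the first part of Theorem 3.

*The $z$-$x$ correlation:* For the coefficients of Theorem 2, the ground state of Eq. (1) is unique and translation invariant by Perron–Frobenius. Local expectations in the transformed state are then translation invariant up to $O(\eta)$.

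Equation (D1), now of overall scale $\eta^2$, acquires boundedly many terms $\langle[R_k,\sigma_j^yQ_s]\rangle$. Split each according to whether charges occur in neither, one, or both of the configurations it connects. By Eqs. (F2), (F4), and Cauchy–Schwarz, these parts are $O(\eta^3)$, $O(\eta^{7/2})$, and $O(\eta^4)$. The argument of Appendix D therefore holds with an additional error $O(\eta)$. This completes the proof.

## References

[1] D. Jaksch *et al.*, Phys. Rev. Lett. **81**, 3108 (1998).

[2] M. Greiner *et al.*, Nature **415**, 39 (2002).

[3] A. B. Kuklov and B. V. Svistunov, Phys. Rev. Lett. **90**, 100401 (2003); L.-M. Duan, E. Demler, and M. D. Lukin, *ibid.* **91**, 090402 (2003).

[4] E. Altman, W. Hofstetter, E. Demler, and M. D. Lukin, New J. Phys. **5**, 113 (2003).

[5] L. Barbiero, M. Abad, and A. Recati, arXiv:1403.4185.

[6] F. Pinheiro *et al.*, Phys. Rev. Lett. **111**, 205302 (2013); S. Peotta *et al.*, arXiv:1403.4568.

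[7] S. Basak and H. Pu, *Strongly Interacting Two-component Coupled Bose Gas in Optical Lattices*, arXiv:2106.00179.

[8] C. Borgs, R. Kotecký, and D. Ueltschi, Commun. Math. Phys. **181**, 409 (1996); N. Datta, R. Fernández, and J. Fröhlich, J. Stat. Phys. **84**, 455 (1996).

[9] N. Datta, R. Fernández, J. Fröhlich, and L. Rey-Bellet, Helv. Phys. Acta **69**, 752 (1996); R. Kotecký and D. Ueltschi, Commun. Math. Phys. **206**, 289 (1999).

[10] S. Del Vecchio, J. Fröhlich, A. Pizzo, and A. Ranallo, arXiv:2306.02772.

[11] R. Fernández, J. Fröhlich, and D. Ueltschi, Commun. Math. Phys. **266**, 777 (2006).

[12] M. Aizenman, H. Duminil-Copin, and S. Warzel, arXiv:2002.02543.

[13] C. Yin and A. Lucas, arXiv:2603.13212.

[14] R. L. Dobrushin, Funct. Anal. Appl. **2**, 302 (1968).

[15] P. Pfeuty, Ann. Phys. (N.Y.) **57**, 79 (1970).

[16] A. A. Ovchinnikov *et al.*, arXiv:cond-mat/0306468.

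[17] C. Rayudu and J. Takahashi, arXiv:2607.10765; S. Bravyi, D. Gosset, Y. Liu, and B. Wong, arXiv:2607.14401.

[18] P. Erdős, Bull. Am. Math. Soc. **51**, 898 (1945).

[19] R. J. Baxter, *Exactly Solved Models in Statistical Mechanics* (Academic, London, 1982), Chap. 10; J. D. Johnson, S. Krinsky, and B. M. McCoy, Phys. Rev. A **8**, 2526 (1973).

[20] R. J. Baxter and S. B. Kelland, J. Phys. C **7**, L403 (1974); M. Jimbo, T. Miwa, and A. Nakayashiki, arXiv:hep-th/9211066.
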